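\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Characterization of pseudo-collarable manifolds]{A short proof of the
characterization of pseudo-collarable manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Gu's characterization of
pseudo-collarable manifolds of dimension at least $6$ with arbitrary boundary.
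It includes the theorem of Guilbault and Tinsley on which the original proof
depends. Homotopy collars are produced by moving a few finite complexes of
codimension at least $3$ across a hypersurface. The tools are general position,
regular neighborhoods, the Hurewicz theorem and Poincar\'e duality. No handle
decompositions, Whitney trick or $s$-cobordism theorem are needed.
\end{abstract}
\maketitle

Siebenmann's thesis \cite{Sie65} decides when an end of an open manifold of
dimension at least $6$ has a product neighborhood. One of his conditions,
stability of the fundamental group at infinity, fails for Davis's exotic
universal covers \cite{Dav83}. Guilbault \cite{Gui00} proposed a weaker
structure suited to such examples. A clean neighborhood of infinity $N$ is a
\emph{homotopy collar} if $\Fr N\hookrightarrow N$ is a homotopy equivalence. A
manifold is \emph{pseudo-collarable} if it has arbitrarily small homotopy collar
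neighborhoods of infinity; each of them is then a \emph{pseudo-collar}. The
series \cite{Gui00,GT03,GT06} settled the case of compact boundary.

\begin{theorem}[\cite{GT06}]\label{thm:GT}
A one-ended manifold of dimension at least $6$ with compact boundary is
pseudo-collarable if and only if it is inward tame, its fundamental group at
infinity is perfectly semistable, and its obstruction $\sigma_\infty$ vanishes.
\end{theorem}

When the boundary is noncompact there may be infinitely many ends, and
fundamental groups must be measured relative to the boundary. O'Brien
\cite{OB83} and Gu and Guilbault \cite{GG18} developed this point of view for
manifold completions. Gu then used it to obtain the general theorem, which we
reprove here.

\begin{theorem}[Pseudo-collarability characterization theorem \cite{Gu18}]
\label{thm:main}
A manifold $M^m$ with $m\geq 6$ is pseudo-collarable if and only if
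\begin{enumerate}[(a)]
\item $M$ is inward tame,
\item $M$ is peripherally perfectly $\pi_1$-semistable at infinity, and
\item $\sigma_\infty(M)\in\varprojlim\{\widetilde K_0(\pi_1(N))\mid N
\text{ a clean neighborhood of infinity}\}$ is zero.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:fp}
Perfect semistability has its standard meaning \cite[\S2.1]{GT06},
\cite{Gui16}, in which the groups of the model sequence are finitely
presentable. Where \cite[\S2.2]{Gu18} recalls this definition, it prints
``finitely generated.'' We read that as a slip, since the sufficiency proof in
\cite[\S7]{Gu18} rests on \cite{GT06} and on a plus construction, both of which
assume finite presentability. Our proof of necessity covers both readings. We do
not claim sufficiency under the other one; see \S\ref{sec:question}.
\end{remark}

The only earlier proof of Theorem \ref{thm:main} that we know is the one in
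\cite{Gu18}. It reduces sufficiency to a relative form of Theorem \ref{thm:GT},
obtained by rerunning \cite{Gui00} and \cite{GT06}. There one cuts a
neighborhood of infinity into cobordisms, simplifies their handle decompositions
until only the indices $m-3$ and $m-2$ remain, and carves out $(m-2)$-handles.
Their cores have codimension $2$, and controlling the fundamental group requires
an embedded plus construction. That construction is proved with the
$s$-cobordism theorem in \cite{GT06}, and by altering handles in \cite{GT13}.

Our strategy avoids codimension $2$. Cut a neighborhood $N$ with frontier $F$
along a hypersurface $S$ into a compact side $C$ and a noncompact side $V$.
Duality gives maps
\[
\alpha_i\colon H^{m-i}(N,F;\Z\pi_1N)\longrightarrow H_i(C,S;\Z\pi_1N)
\]
whose source does not depend on the cut. Once the fundamental groups agree, $V$
is a homotopy collar if every $\alpha_i$ is bijective. We deliberately take $C$
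too large, so that the $\alpha_i$ are split injective and have cokernels only in
degrees $2$ and $3$. We then remove the cokernels by returning some $2$-cells
and $3$-cells to $V$. Condition (b) lets us choose the $2$-cells, and Condition
(c) lets us choose the $3$-cells.

Several ingredients are borrowed, although we prove them all. Lemma
\ref{lem:stallings}, with its method of proof, is a relative form of Stallings's
theorem on embedding up to homotopy type \cite{Sta65}; see also \cite{Wal66}.
The conclusion of Lemma \ref{lem:tight} is that of \cite[Theorem 5]{Gui00},
which follows \cite{Sie65}, and those works also adjust fundamental groups by
$2$-cells as we do. Correcting a $2$-disk by a $2$-sphere is the idea of
\cite{GT13}, and following $2$-cells by $3$-cells is the pattern of Quillen's
plus construction \cite{Qui71}. Trading high-dimensional problems for
low-dimensional ones by duality is familiar from \cite{BLL65} and
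\cite[Chapter 4]{Wal99}. Thickening the boundary into a neighborhood of infinity
comes from \cite{GG18}. The necessity argument shortens those of
\cite[Theorem 2.5]{GT03} and \cite{Gu18}. What we add is the use of the maps
$\alpha_i$, in Proposition \ref{prop:collar}, to replace the handle theory.

The paper is organized as follows. Notation and textbook tools are fixed in
\S\ref{sec:conventions}, and the three conditions are explained in
\S\S\ref{sec:ends}--\ref{sec:finite}. The geometric lemmas are in
\S\ref{sec:moving}. We prove necessity in \S\ref{sec:necessity} and sufficiency
in \S\ref{sec:sufficiency}, and close with a question.

\section{Conventions, notation, and terminology}\label{sec:conventions}

As in \cite{Gu18}, we work in the PL category. Throughout, $M=M^m$ is a
connected noncompact manifold with $m\geq6$ and possibly nonempty boundary; the
compact case is vacuous. Point-set interior and frontier are written $\Int$ and
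$\Fr$. A codimension $0$ submanifold $Q\subseteq M$ is \emph{clean} if it is a
closed subset and $\Fr Q$ is a bicollared $(m-1)$-submanifold that meets
$\partial M$ exactly in its own boundary. We put $\partial_MQ=Q\cap\partial M$,
so that $\partial Q=\Fr Q\cup\partial_MQ$.

Given a map $K\to C$, we write $\pi_*(C,K)$ and $H_*(C,K)$ for the relative
groups of its mapping cylinder. The map is \emph{$n$-connected} if that pair is
$n$-connected, which is no condition when $n<0$. We use the following standard
facts.

\begin{enumerate}[(T1)]
\item \emph{General position} \cite[Chapter 5]{RS82}, \cite[Chapter IV]{Hud69}.
Let $S\subseteq L_0\subseteq K$ be compact polyhedra with
$\dim(K\setminus S)\leq k<m$ and $\dim(K\setminus L_0)\leq d\leq k$. Let
$f\colon K\to X^m$ be a map to a manifold that is a PL embedding on $L_0$, with
$L_0\cap f^{-1}(\partial X)=S$. Then $f$ is homotopic rel $L_0$ to a PL map
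under which the preimage of $\partial X$ is $S$, and whose singular set has
dimension at most $d+k-m$. The \emph{singular set} is the closure of the set of
points that share their image with another point.

\item \emph{Regular neighborhoods} \cite[Chapter 3]{RS82}. A derived
neighborhood $Z$ of a closed subpolyhedron $L$ in a manifold $X$ is clean and
deformation retracts to $L$, while $Z\setminus L$ deformation retracts to
$\Fr Z$. Moreover $Z\cap\partial X$ is a derived neighborhood of
$L\cap\partial X$ in $\partial X$. All our regular neighborhoods are of this
kind.

\item \emph{Duality} \cite[Chapter 2]{Wal99}. Let $W^m$ be a compact manifold
whose boundary is the union of codimension $0$ submanifolds $B,B'$ meeting in
$\partial B=\partial B'$. For any local system $\mathcal L$, cap product with
the fundamental class gives
$H^{m-i}(W,B;\mathcal L^w)\cong H_i(W,B';\mathcal L)$, where $w$ denotes
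twisting by the orientation character.

\item \emph{Hurewicz.} If $X$ is simply connected and $Y\subseteq X$ is
connected, then $\pi_2(X,Y)\to H_2(X,Y)$ is onto. If $Y$ is also simply
connected, then $\pi_3(X,Y)\to H_3(X,Y)$ is onto. Both follow by the four lemma
from the absolute theorem, which for simply connected spaces says that
$\pi_2\to H_2$ is bijective and $\pi_3\to H_3$ is onto \cite{Whi50}.

\item The kernel of a surjection from a finitely generated group to a finitely
presentable group is the normal closure of a finite set.
\end{enumerate}

\section{Ends and peripheral perfect semistability}\label{sec:ends}

A \emph{neighborhood of infinity} is a subset whose complement has compact
closure. A clean one has compact frontier and finitely many components. It is a
\emph{$0$-neighborhood} if each component is noncompact and has connected
frontier.

A group is \emph{perfect} if its abelianization is trivial. An inverse sequence
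of groups is \emph{perfectly semistable} if it is pro-isomorphic to a sequence
of finitely presentable groups and surjections with perfect kernels. Composites
of such surjections again have perfect kernels, because an extension of a
perfect group by a perfect group is perfect. So $\{J_l\}$ is perfectly
semistable exactly when, after passage to a subsequence, its bonding maps factor
as
\begin{equation}\label{eq:ladder}
J_1\longleftarrow G_1\longleftarrow J_2\longleftarrow G_2\longleftarrow J_3
\longleftarrow\cdots,
\end{equation}
where the $G_l$ are finitely presentable and every composite $G_{l'}\to G_l$ is
onto with perfect kernel.

\begin{definition}\label{def:peripheral}
Let $N$ be a component of a $0$-neighborhood of infinity, and put
$A=\partial_MN$. Then $N$ is \emph{$A$-perfectly $\pi_1$-semistable at infinity}
if it has a nested cofinal sequence of clean neighborhoods of infinity $V_l$
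such that each $A\cup V_l$ is connected and the sequence
$\{\pi_1(A\cup V_l)\}$, based along a proper ray, is perfectly semistable. The
manifold $M$ is \emph{peripherally perfectly $\pi_1$-semistable at infinity} if
it has arbitrarily small $0$-neighborhoods of infinity all of whose components
have this property.
\end{definition}

\section{Inward tameness and the $\sigma_\infty$-obstruction}\label{sec:finite}

The manifold $M$ is \emph{inward tame} if it has arbitrarily small polyhedral
neighborhoods of infinity that are finitely dominated. In that case
$\sigma_\infty(M)$ is the family of finiteness obstructions of the components of
its clean neighborhoods of infinity. By Wall's theorem \cite{Wal65}, such an
obstruction vanishes exactly when the component has the homotopy type of a
finite complex. Finite domination and finite homotopy type both survive the
addition of a compact polyhedron. Hence (a) and (c) together are equivalent to
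the following condition, which it suffices to check on arbitrarily small
neighborhoods.
\begin{equation}\label{eq:F}
\text{Every clean neighborhood of infinity in $M$ has finite homotopy type.}
\tag{F}
\end{equation}

We will apply \eqref{eq:F} through a standard piece of algebra. Let $\Lambda$ be
a group ring. Call a chain complex \emph{finite} if it is chain homotopy
equivalent to a bounded complex of finitely generated free $\Lambda$-modules,
and put $H^*(D)=H^*(\Hom_\Lambda(D,\Lambda))$.

\begin{lemma}\label{lem:algebra}
Let $D$ be a finite complex.
\begin{enumerate}
\item If $H_j(D)=0$ for $j<n$, then $H_n(D)$ is finitely generated.
\item If $H_j(D)=0$ for $j<n$ and $H^j(D)=0$ for $j>n$, then $H^j(D)=0$ for
$j\neq n$, and $H^n(D)$ is finitely generated and stably free.
\item If $H^*(D)=0$, then $H_*(D)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a bounded complex of finitely generated stably free modules. If its
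homology vanishes in the bottom degree, the last differential is a split
surjection. We may then delete the bottom module and replace the next one by a
stably free summand, without changing the chain homotopy type. Dually, we may
delete the top module if the cohomology vanishes there. For (1), delete from the
bottom up to degree $n$. For (2), delete from both ends until only degree $n$ is
left. For (3), delete everything from the top.
\end{proof}

\section{Moving complexes across a hypersurface}\label{sec:moving}

\begin{lemma}[after Stallings]\label{lem:stallings}
Let $X$ be an $m$-manifold and $S\subseteq\partial X$ a compact polyhedron. Let
$K$ be obtained from $S$ by attaching finitely many cells of dimension at most
$k\leq m-3$, and let $f\colon K\to X$ be a $(2k-m+1)$-connected map extending
the inclusion of $S$. Then $f$ is homotopic rel $S$ to a homotopy equivalence
from $K$ to a compact polyhedron $L\subseteq X$ with
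\begin{equation}\label{eq:L}
L\cap\partial X=S\quad\text{and}\quad\dim(L\setminus S)\leq k.
\end{equation}
\end{lemma}

\begin{proof}
We are free to replace $(K,f)$ by $(K_1,f_1)$ whenever there is a homotopy
equivalence $e\colon K\to K_1$ fixing $S$ with $f_1e\simeq f$ rel $S$. Suppose
that $K$ is obtained by attaching finitely many cells of dimension at most
$d\leq k$ to a compact polyhedron $L_0\subseteq X$ satisfying \eqref{eq:L}, and
that $f|L_0$ is the inclusion. This holds initially with $L_0=S$ and $d=k$. We
will either finish or lower $d$.

By simplicial approximation of the attaching maps, take $K$ to be a polyhedron.
Put $f$ in general position rel $L_0$, as in (T1). Then $L=f(K)$ satisfies
\eqref{eq:L}, and the singular set $\Sigma$ has dimension at most $s=d+k-m$. If
$\Sigma$ is empty, we are done.

Otherwise, let $K'$ be the union of $K$ with the mapping cylinder of
$f\colon\Sigma\to f(\Sigma)$. Since $f$ makes identifications only on $\Sigma$,
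collapsing the cylinder gives a homotopy equivalence $q\colon K'\to L$ extending
$f$. The cells of $K'\setminus K$ have dimension at most $s+1\leq2k-m+1$. The
connectivity of $f$ therefore provides a retraction $r\colon K'\to K$ and a
homotopy in $X$, rel $K$, from $q$ to $fr$.

Let $K''$ be the mapping cylinder of $r$ with $K\times[0,1]$ collapsed to $K$.
It deformation retracts to $K$, and it is obtained from $K'$ by attaching cells
of dimension at most $s+2$. The homotopy extends $q$ to a map $K''\to X$. Put
$K_1=L\cup_qK''$, with the induced map $f_1\colon K_1\to X$. The composite
$e\colon K\hookrightarrow K''\to K_1$ is a homotopy equivalence, and $f_1e=f$.
So we may replace $(K,f,L_0,d)$ by $(K_1,f_1,L,s+2)$. Here $s+2\leq d-1$,
because $k\leq m-3$. The process stops, since $\Sigma$ is empty once $d+k<m$.
\end{proof}

For the rest of this section, $N$ is a noncompact component of a clean
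neighborhood of infinity in $M$, with $F=\Fr N$ and $A=\partial_MN$.

\begin{definition}
A \emph{splitting} $(C,V)$ of $N$ consists of a compact clean submanifold $C$ of
the manifold $N$ and its closed complement $V$, such that $C\cap A=\varnothing$
and $V\cap F$ is a collar on $\partial F$ in $F$. Its \emph{interface} is
$S=C\cap V$. The splitting is \emph{tight} if $S$ and $V$ are connected and
$\pi_1(S)\to\pi_1(V)$ is an isomorphism. A sequence of splittings $(C_l,U_l)$ is
\emph{exhausting} if the $C_l$ increase and every compact subset of
$N\setminus A$ lies in one of them.
\end{definition}

For any splitting, $\partial C=S\cup(C\cap F)$, and $C\cap F$ is a deformation
retract of $F$. The side $V$ is clean in $M$, and its frontier in $M$ is $S$
with the collar $V\cap F$ attached. Replacing $N$ by $V$ gives another clean
neighborhood of infinity, so $V$ has finite homotopy type if \eqref{eq:F} holds.
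For a tight splitting, $C$ is connected and $\pi_1(C)\cong\pi_1(N)$ by van
Kampen's theorem.

\begin{lemma}\label{lem:move}
Let $X$ be one side of a splitting, $Y$ the other side, and $S$ the interface.
Let $f\colon K\to X$ be as in Lemma \ref{lem:stallings}. Then there is a
splitting with sides $X'\subseteq X$ and $Y'=Y\cup Z$, where
$Z=\overline{X\setminus X'}$, and with interface $S'$, such that:
\begin{enumerate}
\item $f$ is homotopic rel $S$ to a homotopy equivalence $K\to Z$;
\item the pairs $(X,X')$ and $(Z,S')$ are $(m-k-1)$-connected, so both
inclusions induce bijections on $\pi_0$ and $\pi_1$;
\item if the old splitting is tight, $X$ is its compact side and $K$ is
connected, then the new splitting is tight and $\pi_1(K)\cong\pi_1(Y')$.
\end{enumerate}
\end{lemma}

We say that $K$ has been \emph{moved from $X$ to $Y$}.

\begin{proof}
Take $L$ from Lemma \ref{lem:stallings}, and let $Z$ be a small regular
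neighborhood of $L$ in $X$. Since $L\cap\partial X=S$, the set $Z$ misses $A$
and meets $F$ in a collar on $\partial S$. Thus we obtain a splitting, and (1)
holds. By (T2), $X\setminus L$ and $Z\setminus L$ deformation retract to $X'$
and $S'$. A singular disk of dimension at most $m-k-1$ in $X$ or $Z$ can be
pushed into the manifold interior, and then off $L$ by general position. This
proves (2), as $m-k-1\geq2$. In case (3), van Kampen's theorem gives
$\pi_1(Z)\cong\pi_1(Y')$, and we apply (1) and (2).
\end{proof}

\begin{lemma}\label{lem:tight}
Assume \eqref{eq:F}, and let $(C,V)$ be a splitting with $V$ connected. Then
there is a tight splitting $(C',V')$ such that $V'\subseteq V$, this inclusion
induces an isomorphism on $\pi_1$, and $H_j(N,C')=0$ for $j\leq m-3$ with any
local coefficients.
\end{lemma}

\begin{proof}
Since $V$ has finite homotopy type, the inclusion of the interface $S$ extends
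to a homotopy equivalence $\overline K\to V$, where $\overline K$ is $S$ with
finitely many cells attached. Let $K$ be the union of $S$ and the cells of
dimension at most $m-3$. Then $K\to V$ is $(m-3)$-connected, so we may move $K$
from $V$ to $C$. The inclusions $S'\subseteq Z\subseteq V$ and $V'\subseteq V$
all induce bijections on $\pi_0$ and $\pi_1$, so the new splitting is tight.
Finally, $H_j(N,C')\cong H_j(V,Z)\cong H_j(V,K)=0$ for $j\leq m-3$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: necessity}\label{sec:necessity}

Let $M$ be pseudo-collarable. A homotopy collar deformation retracts to its
compact frontier, so \eqref{eq:F} holds, and with it (a) and (c).

For (b), take an arbitrarily small homotopy collar and discard its compact
components. The result is a $0$-neighborhood of infinity. Let $N$ be one of its
components, and put $A=\partial_MN$. Intersecting $N$ with smaller homotopy
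collars gives a cofinal sequence $N=V_0\supseteq V_1\supseteq\cdots$ of clean
neighborhoods of infinity in $N$, where $V_{l+1}\subseteq\Int V_l$ and each
$V_l$ deformation retracts to $\Fr V_l$. Put
\[
X_l=A\cup V_l,\qquad W_l=\overline{V_l\setminus V_{l+1}},\qquad
B_l=\partial_MW_l\cup\Fr V_{l+1}.
\]
Then $X_l=X_{l+1}\cup W_l$ and $X_{l+1}\cap W_l=B_l$, while
$\partial W_l=\Fr V_l\cup B_l$. Both $\Fr V_l$ and $W_l$ are deformation
retracts of $V_l$, so $\Fr V_l\hookrightarrow W_l$ is a homotopy equivalence.
For every local system $\mathcal L$ on $X_l$, excision and duality now give
\[
H_i(X_l,X_{l+1};\mathcal L)\cong H_i(W_l,B_l;\mathcal L)\cong
H^{m-i}(W_l,\Fr V_l;\mathcal L^w)=0 .
\]

Suppose that $X_l$ is connected, as $X_0=N$ is, and take
$\mathcal L=\Z\pi_1(X_l)$. We find that the preimage of $X_{l+1}$ in the
universal cover of $X_l$ is connected and has $H_1=0$. In other words, $X_{l+1}$
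is connected and $\pi_1(X_{l+1})\to\pi_1(X_l)$ is onto with perfect kernel.
These groups are finitely presentable, because $X_l$ deformation retracts to the
compact polyhedron $\overline{A\setminus V_l}\cup\Fr V_l$. This proves (b).
\qed

\section{Proof of Theorem \ref{thm:main}: sufficiency}\label{sec:sufficiency}

Assume \eqref{eq:F}. Let $N$ be a noncompact component of a clean neighborhood
of infinity, with $F=\Fr N$ and $A=\partial_MN$. Put $\pi=\pi_1(N)$ and
$\Lambda=\Z\pi$. \emph{All homology and cohomology in this section has
coefficients in $\Lambda$.} Thus the homology of a space over $N$ is the
integral homology of the pullback of the universal cover of $N$. Cohomology is
made into a left module by the involution $g\mapsto w(g)g^{-1}$, so that duality
is $\Lambda$-linear. By \eqref{eq:F}, the singular chain complex $C_*(N,X)$ is
finite for every compact polyhedron $X\subseteq N$.

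Put $E_i=H^{m-i}(N,F)$. For a splitting $(C,V)$ with interface $S$, restriction,
duality and excision define
\[
\alpha_i\colon E_i\longrightarrow H^{m-i}(C,C\cap F)\cong H_i(C,S)\cong
H_i(N,V).
\]
The cohomology sequence of the triple $(N,C,C\cap F)$ becomes
\begin{equation}\label{eq:exact}
\cdots\to H^{m-i}(N,C)\to E_i\xrightarrow{\ \alpha_i\ }H_i(C,S)\to
H^{m-i+1}(N,C)\to E_{i-1}\to\cdots.
\end{equation}
The map $E_i\to H_i(N,V)$ is cap product with the fundamental class of
$(N,V\cup F)$, so it is natural under enlargement of $V$. In particular, if a
complex $K$ is moved from $C$ to $V$, Lemma \ref{lem:move}(1) identifies the new
$\alpha_i$ with the composite
\begin{equation}\label{eq:newalpha}
E_i\xrightarrow{\ \alpha_i\ }H_i(C,S)\longrightarrow H_i(C,K).
\end{equation}

\begin{proposition}\label{prop:collar}
Suppose that $N$ has an exhausting sequence of splittings $(C_l,U_l)$ such that
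each $U_l$ is connected, each $\pi_1(U_l)\to\pi$ is onto, and each
$H_1(U_{l+1})\to H_1(U_l)$ is zero. Then $N$ has a splitting $(C,V)$ for which
$S\hookrightarrow V$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
We construct three tight splittings in turn, writing $(C,V)$ and $S$ for the
current one.

\medskip\noindent
\textbf{Step 1.} \emph{There is a tight splitting such that $\pi_1(S)\to\pi$ is
onto, every $\alpha_i$ is split injective, and $H_j(N,C)=0$ for $j\leq m-3$.}

Removing $A$ changes the homotopy type of neither $N$ nor $F$. So there is a
chain equivalence $D\to C_*(N\setminus A,F\setminus A)$, where $D$ is a bounded
complex of finitely generated free modules. Its image lies in
$C_*(C_l,C_l\cap F)$ for some $l$. For any splitting with $C\supseteq C_l$, the
composite
\[
H^*(N,F)\longrightarrow H^*(C,C\cap F)\longrightarrow H^*(D)
\]
is then an isomorphism, so every $\alpha_i$ is split injective. Apply Lemma
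\ref{lem:tight} to $(C_l,U_l)$.

\medskip\noindent
\textbf{Step 2.} \emph{There is a tight splitting such that $\pi_1(S)\cong\pi$,
the map $\alpha_i$ is bijective for $i\neq3$, and $\alpha_3$ is injective with
finitely generated stably free cokernel.}

Start with the splitting of Step 1. We have $\pi_1(C)\cong\pi$, and $(C,S)$ is
$1$-connected. For $i\leq1$ it follows that $H_i(C,S)=0$, and hence that
$E_i=0$. Write
\[
H_2(C,S)=\alpha_2(E_2)\oplus R .
\]
The module $R$ is finitely generated, by Lemma \ref{lem:algebra}(1).

We claim that every element of $\alpha_2(E_2)$ is represented by a $2$-sphere in
$C$. Choose $l$ with $U_l\subseteq V$. By naturality, $\alpha_2$ factors through
$H_2(N,U_{l+1})$. So its composite with the boundary map $H_2(N,V)\to H_1(V)$
factors through the zero map $H_1(U_{l+1})\to H_1(U_l)$. Tightness gives
$H_1(S)\cong H_1(V)$. Therefore $\alpha_2(E_2)$ lies in the kernel of
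$H_2(C,S)\to H_1(S)$, which is the image of $H_2(C)\cong\pi_2(C)$. This proves
the claim.

Let $\Gamma=\ker(\pi_1(S)\to\pi)$. Each element of $\Gamma$ bounds a singular
disk in $C$. By the claim, we can add a sphere to this disk so that its homology
class lies in $R$. Also, by (T4), every element of $R$ is the class of a
singular disk in $(C,S)$. Using (T5), we can therefore choose finitely many
elements of $\pi_2(C,S)$ such that
\begin{itemize}
\item their homology classes lie in $R$ and generate it, and
\item their boundaries normally generate $\Gamma$.
\end{itemize}
They define a complex $K$, consisting of $S$ and some $2$-cells, and a map
$K\to C$. We have $\pi_1(K)\cong\pi$ and $H_2(C,K)=H_2(C,S)/R$, while
$H_i(C,K)=0$ for $i\leq1$.

Move $K$ from $C$ to $V$; for $k=2$, Lemma \ref{lem:stallings} requires no
connectivity. The new splitting $(C',V')$ is tight, with $\pi_1(S')\cong\pi$. By
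\eqref{eq:newalpha}, its maps $\alpha_i'$ are bijective for $i\leq2$. Then
\eqref{eq:exact} gives
\[
H^j(N,C')=0\quad\text{for }j>m-2 .
\]
On the other hand, $(C,C')$ is $(m-3)$-connected by Lemma \ref{lem:move}(2), so
Step 1 gives
\[
H_j(N,C')=0\quad\text{for }j<m-2 .
\]
By Lemma \ref{lem:algebra}(2), the cohomology of $(N,C')$ is a single finitely
generated stably free module $P$, in degree $m-2$. A second look at
\eqref{eq:exact} shows that $\alpha_i'$ is bijective for $i\geq4$, and that
$\alpha_3'$ is injective with cokernel $P$.

\medskip\noindent
\textbf{Step 3.} \emph{There is a tight splitting such that $\pi_1(S)\cong\pi$
and every $\alpha_i$ is bijective.}

Start with the splitting of Step 2, and choose $r,t$ with
$P\oplus\Lambda^r\cong\Lambda^t$. Let $K_0$ be the wedge of $S$ with $r$ copies
of the $2$-sphere, mapped to $C$ by collapsing the spheres. The exact sequence
of $(C,K_0,S)$ shows that $H_i(C,K_0)=H_i(C,S)$ for $i\neq3$, and that
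\[
H_3(C,K_0)\cong H_3(C,S)\oplus\Lambda^r\cong
\alpha_3(E_3)\oplus P\oplus\Lambda^r\cong\alpha_3(E_3)\oplus\Lambda^t .
\]
Since $\pi_1(K_0)\cong\pi_1(C)\cong\pi$, we may apply (T4) to the universal
covers and represent a basis of the summand $\Lambda^t$ by elements of
$\pi_3(C,K_0)$. These define a complex $K$, consisting of $K_0$ and $t$ cells of
dimension $3$, and a map $K\to C$. In the exact sequence of $(C,K,K_0)$, the
module $H_3(K,K_0)$ maps isomorphically onto the summand $\Lambda^t$. Hence the
composite \eqref{eq:newalpha} is bijective for every $i$.

The map $K\to C$ is an isomorphism on $\pi_1$. Since $m\geq6$, the value $k=3$
satisfies $k\leq m-3$ and $2k-m+1\leq1$. So we may move $K$ from $C$ to $V$,
which completes Step 3.

\medskip
For the splitting of Step 3, \eqref{eq:exact} gives $H^*(N,C)=0$. By Lemma
\ref{lem:algebra}(3) and excision, $H_*(V,S)\cong H_*(N,C)=0$. Since
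$\pi_1(S)\cong\pi_1(V)\cong\pi$, this is the homology of the pair of universal
covers. By Whitehead's theorem, $S\hookrightarrow V$ is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (sufficiency)]
Assume (a)--(c), so that \eqref{eq:F} holds. Take an arbitrarily small
$0$-neighborhood of infinity as in (b). Let $N_0$ be one of its components, and
put $A=\partial_MN_0$. We first shrink $N_0$ so that Proposition
\ref{prop:collar} applies.

Let $V_l$ be as in Definition \ref{def:peripheral}, with each $V_l$ disjoint
from $\Fr N_0$. Choose decreasing regular neighborhoods $U_l$ of $A\cup V_l$ in
$N_0$, so thin that $\bigcap_lU_l=A$. Each $U_l$ meets $\Fr N_0$ in a collar on
its boundary. Thus the $U_l$ are the noncompact sides of an exhausting sequence
of splittings of $N_0$. Each $U_l$ deformation retracts to $A\cup V_l$, so after
passing to a subsequence we have \eqref{eq:ladder} with $J_l=\pi_1(U_l)$.

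Lemma \ref{lem:tight}, applied to $U_2$, gives a tight splitting $(C,V)$ of
$N_0$ with
\[
\pi_1(S)\cong\pi_1(V)\cong\pi_1(U_2).
\]
By \eqref{eq:ladder}, this group maps onto $G_1$. The kernel dies in
$\pi_1(U_1)$, hence in $\pi_1(N_0)\cong\pi_1(C)$, and by (T5) it is normally
generated by finitely many loops. Attach $2$-cells to $S$ along these loops, map
them into $C$, and move the resulting complex from $C$ to $V$. Call the new
noncompact side $N$. By Lemma \ref{lem:move}(3), $N$ is connected and
$\pi_1(N)\cong G_1$.

For large $l$, the set $U_l$ lies in $V$ and misses the interface of $N$ in
$N_0$. These $U_l$ are therefore the noncompact sides of an exhausting sequence
of splittings of $N$. With base points on the given ray,
$\pi_1(U_l)\to\pi_1(N)$ is the map $J_l\to G_1$ of \eqref{eq:ladder}. It is
onto, because $G_l\to G_1$ factors through it. Let $\Gamma_l$ be its kernel.
With coefficients in $\Z\pi_1(N)$, the group $H_1(U_l)$ is the abelianization of
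$\Gamma_l$. The map $\Gamma_{l+1}\to\Gamma_l$ factors through the perfect group
$\ker(G_l\to G_1)$, so $H_1(U_{l+1})\to H_1(U_l)$ is zero.

Proposition \ref{prop:collar} now gives a splitting of $N$ whose noncompact side
deformation retracts to the interface. The frontier of that side in $M$ is the
interface with a collar attached, so its inclusion is also a homotopy
equivalence. Doing this in each of the finitely many components $N_0$ produces a
homotopy collar neighborhood of infinity inside the given neighborhood. Hence
$M$ is pseudo-collarable.
\end{proof}

\section{A question}\label{sec:question}

The finite presentability in \eqref{eq:ladder} was used only to realize the one
group $G_1$ as $\pi_1(N)$. Some finitely presentable group has to appear, since
a homotopy collar has finite homotopy type. Neither our argument nor that of
\cite{Gu18} decides whether the other hypotheses supply one, which is the issue
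behind Remark \ref{rem:fp}.

\begin{question}
For inward tame manifolds, does Condition (b) change if the groups $G_l$ in
\eqref{eq:ladder} are only required to be finitely generated?
\end{question}

\end{document}
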